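\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of the counting formula for the zeros of $\zeta^{(k)}(s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge and Suriajaya showed that, on the Riemann hypothesis, $\zeta^{(k)}(s)$ has
$$
\frac{T}{2\pi}\log\frac{T}{4\pi e}+O_k\left(\frac{\log T}{\log\log T}\right)
$$
zeros with $0<\Im s\le T$. We derive this from classical estimates for $\zeta(s)$ by one application of the argument principle and one of Jensen's formula. The proof also sharpens their general theorem relating this error term to the one for $\zeta(s)$.
\end{abstract}

\maketitle

\section{Introduction}

Write $s=\sigma+it$ and fix an integer $k\ge1$. Let $N(T)$ and $N_k(T)$ count the zeros of $\zeta(s)$ and of $\zeta^{(k)}(s)$, respectively, with $\sigma>0$ and $0<t\le T$. Zeros and poles are always counted with multiplicity. Define $E_0$ and $E_k$ by
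$$
N(T)=\frac{T}{2\pi}\log\frac{T}{2\pi e}+E_0(T),\qquad
N_k(T)=\frac{T}{2\pi}\log\frac{T}{4\pi e}+E_k(T).
$$
The Riemann--von Mangoldt formula says that $E_0(T)\ll\log T$, and B.~C.~Berndt~\cite{Ber} obtained $E_k(T)\ll_k\log T$. On the Riemann hypothesis (RH), J.~E.~Littlewood~\cite{Lit} improved the first of these bounds to
\begin{equation}\label{eq lit}
E_0(T)\ll\frac{\log T}{\log\log T}.
\end{equation}

The same improvement for $E_k$ came in stages. On RH, the bound $\log T/\sqrt{\log\log T}$ was established by H.~Akatsuka~\cite{Aka} for $k=1$ and by A.~I.~Suriajaya~\cite{Sur} for all $k$. F.~Ge~\cite{Ge} then matched~\eqref{eq lit} for $k=1$, and Ge and Suriajaya~\cite{GS} settled the general case. Our aim is to give a simpler proof of their theorem.

\begin{thm}[Ge and Suriajaya]\label{thm main}
On RH, as $T\to\infty$,
$$
N_k(T)=\frac{T}{2\pi}\log\frac{T}{4\pi e}+O_k\left(\frac{\log T}{\log\log T}\right).
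$$
\end{thm}

They proved more generally \cite[Theorem 2]{GS} that if RH holds and $E_0(T)\ll\Phi(T)$, where $\Phi$ is increasing and $\log\log T\ll\Phi(T)\ll\log T$, then
$$
E_k(T)\ll_k\Phi(2T)+\sqrt{\log T}\,\log\log T.
$$
We recover this in a sharper form by comparing $E_k$ directly with $E_0$.

\begin{thm}\label{thm general}
Assume RH. For $T\ge T_0(k)$ and $0<\delta\le1$,
\begin{equation}\label{eq compare}
|E_k(T)-E_0(T)|\le N(T+\delta)-N(T-\delta)+O_k\left(\frac{\log\log T}{\delta}\right).
\end{equation}
Consequently, if $E_0(T)\ll\Phi(T)$ for a positive increasing function $\Phi$, then
\begin{equation}\label{eq phi}
E_k(T)\ll_k\Phi(T+1)+\sqrt{\log T\log\log T}.
\end{equation}
\end{thm}

Theorem~\ref{thm main} follows from~\eqref{eq lit} and~\eqref{eq phi}. Moreover, on RH the bound $E_0(T)\ll\sqrt{\log T\log\log T}$ conjectured by D.~W.~Farmer, S.~M.~Gonek and C.~P.~Hughes~\cite{FGH} now passes to every $E_k$ without loss.

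The problem is to bound a change of argument along the line $t=T$. R.~J.~Backlund's classical method~\cite{Bac} does this by counting the zeros of a real part with Jensen's formula. The idea of applying it to the quotient $\zeta^{(k)}/\zeta$ comes from \cite[Lemma 2.3]{Aka} and \cite[Lemma 2.3]{Sur}, where it gives $O_k(\delta^{-1}\log\log T)$ as far as $\sigma=1/2+\delta$. To reach the critical line, \cite{GS} adds a study of the nearby zeros of $\zeta^{(k)}$, building on~\cite{Ge} and on Y.~Zhang~\cite{Zha}. That study uses the theorem of N.~Levinson and H.~L.~Montgomery~\cite{LM} on zeros in $\sigma<1/2$, Hadamard products for the derivatives, the sign of $\Re(\zeta^{(j)}/\zeta^{(j-1)})$, a count of zeros in boxes, and a dyadic summation.

We avoid all of these steps by letting Backlund's method run across the critical line. The new ingredient is the substitution in Lemma~\ref{lem jensen}. In effect it replaces Jensen's disc by a dumbbell that meets the critical line only in a neck of width $2\delta$. The poles of $\zeta^{(k)}/\zeta$ in the neck give the term $N(T+\delta)-N(T-\delta)$ in~\eqref{eq compare}. No earlier result on the zeros of $\zeta^{(k)}$ enters the proof. Section~\ref{sec other}, on which the theorems do not depend, carries the argument over to Selberg zeta functions.

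\section{Lemmas}

From now on implied constants may depend on $k$, and
$$
f(s)=\frac{\zeta^{(k)}(s)}{\zeta(s)}.
$$
We use three textbook estimates. On RH, as $t\to\infty$, uniformly in any fixed vertical strip,
\begin{align}
\frac{\zeta'}{\zeta}(s)+\frac{\zeta'}{\zeta}(1-s)&=-\log t+O(1),\label{eq A}\\
\frac{\zeta'}{\zeta}(\sigma\pm it)&=o(\log t)&&(\sigma\ge3/4),\label{eq B}\\
\frac{\zeta'}{\zeta}(s)&\ll\frac{\log t}{|\sigma-1/2|}&&(\sigma\ne1/2).\label{eq C}
\end{align}
The first is the functional equation combined with Stirling's formula. For the second, see \cite[Corollary 13.14]{MV}. For $-1\le\sigma\le2$, the third follows from
$$
\frac{\zeta'}{\zeta}(s)=\sum_{|\Im\rho-t|\le1}\frac1{s-\rho}+O(\log t),
$$
where the sum runs over $O(\log t)$ zeros $\rho$ of $\zeta$ \cite[Theorems 9.2 and 9.6(A)]{Tit}. For other $\sigma$ it follows from the Dirichlet series and~\eqref{eq A}.

The first lemma transfers these estimates to $f$. Statements of this kind are well known; compare \cite[Section 2]{Sur}.

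\begin{lem}\label{lem f}
Assume RH and fix $A\ge1$. Then
\begin{enumerate}
\item[(i)] $2^sf(s)\to(-\log2)^k$ as $\sigma\to+\infty$, uniformly in $t$;
\item[(ii)] $f(s)\sim(-\log t)^k$ as $t\to\infty$, uniformly for $-A\le\sigma\le0$;
\item[(iii)] $f(s)\ll_A(\log t)^k\,|\sigma-1/2|^{-k}$ for $0<|\sigma-1/2|\le A$ and large $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is immediate from the Dirichlet series of $\zeta^{(k)}$ and $\zeta$. For large $t$ and $0<h\le\frac12|\sigma-1/2|$, put
$$
\varphi(z)=\frac{\zeta(s+hz)}{\zeta(s)}=\exp\left(h\int_0^z\frac{\zeta'}{\zeta}(s+hv)\,dv\right)\qquad(|z|\le1),
$$
so that $\varphi^{(k)}(0)=h^kf(s)$. For (ii), take $h=1/\log t$. By~\eqref{eq A} and~\eqref{eq B}, $\varphi(z)\to e^{-z}$ uniformly, so $\varphi^{(k)}(0)\to(-1)^k$ by Cauchy's formula. For (iii), take $h=|\sigma-1/2|/\log t$. By~\eqref{eq C}, $\varphi(z)\ll_A1$, so $\varphi^{(k)}(0)\ll_A1$.
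\end{proof}

The second lemma is pure function theory.

\begin{lem}\label{lem jensen}
Let $a\ge1$, $0<\delta\le1$ and $M\ge2$. Let $F$ be meromorphic in $|w|<3a$ and holomorphic at $0$, with
$$
|F(\pm a)|\ge\frac1M\qquad\text{and}\qquad|F(w)|\le\frac{M}{|\Re w|^{k}}\quad(\Re w\ne0).
$$
If $F$ has $n$ zeros on $[-a,a]$ and $p$ poles on the segment $(-i\delta,i\delta)$, then
$$
n\le p+O\left(\frac{a\log M}{\delta}\right).
$$
\end{lem}

\begin{proof}
Since $F(w)F(-w)$ is even, it equals $H(w^2)$ for a function $H(u)$ meromorphic in $|u|<9a^2$. The poles of $F$ are nonzero and purely imaginary. Hence $H$ has $n$ zeros on $[0,a^2]$, all its poles are real and negative, and at most $p$ of them lie in $(-\delta^2,0)$.

Put $b=\sqrt{a^2+\delta^2}$ and $r=1-\delta/b$, and define
$$
u(z)=b^2(1-z)^2-\delta^2=a^2+b^2(z^2-2z),\qquad G(z)=H(u(z)).
$$
For $|z|\le1$ we have $|u(z)|\le a^2+3b^2\le7a^2$, so $G$ is meromorphic on the closed unit disc. In the open disc $\Re(1-z)>0$, so there $u$ is injective and is real only at real $z$. On $(-1,1]$ it decreases, with
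$$
u(0)=a^2,\qquad u(r)=0,\qquad u(1)=-\delta^2.
$$
Thus $G$ has $n$ zeros on $[0,r]$, while it has at most $p$ poles in the open disc, all on $(r,1)$. Jensen's formula, in which zeros and poles on the circle are harmless, gives
\begin{equation}\label{eq jensen}
\frac1{2\pi}\int_0^{2\pi}\log\left|\frac{G(e^{i\theta})}{G(0)}\right|d\theta
=\sum_{\substack{|z|<1\\G(z)=0}}\log\frac1{|z|}-\sum_{\substack{|z|<1\\G(z)=\infty}}\log\frac1{|z|}
\ \ge\ (n-p)\log\frac1r.
\end{equation}

Here $|G(0)|=|F(a)F(-a)|\ge M^{-2}$. If $w^2=u(e^{i\theta})$, then taking imaginary parts gives
$$
|\Re w|\,|\Im w|=b^2c(\theta),\qquad\text{where }\ c(\theta)=|\sin\theta|\,(1-\cos\theta).
$$
As $|\Im w|<3a\le3b^2$, we get $|\Re w|\ge c(\theta)/3$, and so $|G(e^{i\theta})|\le M^2(3/c(\theta))^{2k}$. Since $\log c(\theta)$ is integrable, the left side of~\eqref{eq jensen} is at most $4\log M+O(1)$. The lemma follows because $\log(1/r)\ge\delta/b\ge\delta/(2a)$.
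\end{proof}

\section{Proof of Theorem~\ref{thm general}}\label{sec proof}

By Lemma~\ref{lem f}(i) and (ii), we can fix first $a\ge1$ and then $t_0\ge2$, depending only on $k$, so that
\begin{align}
\left|\frac{2^sf(s)}{(-\log2)^k}-1\right|&<\frac12&&(\sigma\ge1/2+a),\label{eq right}\\
\left|\frac{f(s)}{(-\log t)^k}-1\right|&<\frac12&&(1/2-a\le\sigma\le0,\ t\ge t_0).\label{eq left}
\end{align}
In particular, $\zeta^{(k)}=f\zeta$ has no zeros in these regions. Let $T$ be large. We may suppose that neither $t_0$ nor $T$ is the ordinate of a zero of $\zeta\zeta^{(k)}$, since the counting functions in~\eqref{eq compare} are right-continuous in $T$.

Apply the argument principle to $f$ on the rectangle $|\sigma-1/2|\le a$, $t_0\le t\le T$. The number of zeros minus the number of poles is $N_k(T)-N(T)+O(1)$. The change in $\arg f$ is a constant on the bottom side, is $O(1)$ on the left side by~\eqref{eq left}, and is $-T\log2+O(1)$ on the right side by~\eqref{eq right}. If $\Delta$ denotes the change on the top side, then
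\begin{equation}\label{eq delta}
E_k(T)-E_0(T)=N_k(T)-N(T)+\frac{T\log2}{2\pi}=\frac{\Delta}{2\pi}+O(1).
\end{equation}

For a complex number $\eta$ of modulus $1$, set
$$
F(w)=\eta f(1/2+w+iT)+\overline{\eta}f(1/2+w-iT)\qquad(|w|<3a).
$$
Since $f(\overline s)=\overline{f(s)}$, we have $F(w)=2\Re\big(\eta f(1/2+w+iT)\big)$ for real $w$. Each of the two inequalities
$$
|F(\pm a)|\ge|f(1/2\pm a+iT)|
$$
fails on only one third of the circle $|\eta|=1$, so we may choose $\eta$ to satisfy both. Then $|F(\pm a)|\gg1$ by~\eqref{eq right} and~\eqref{eq left}. Also $F$ is holomorphic at $0$, and $F(w)\ll(\log T)^k|\Re w|^{-k}$ by Lemma~\ref{lem f}(iii). So Lemma~\ref{lem jensen} applies with $M=(\log T)^{k+1}$. Let $n$ and $p$ be as in that lemma.

The zeros of $F$ on $[-a,a]$ cut the top side into at most $n+1$ pieces, on each of which $\eta f$ stays in the right or the left half-plane. Hence $|\Delta|\le\pi(n+1)$. A non-real pole of $f$ is a zero of $\zeta$ of at least the same order, so each of the two terms of $F$ contributes at most $N(T+\delta)-N(T-\delta)$ to $p$. Therefore
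$$
\frac{|\Delta|}{2\pi}\le\frac{n+1}2\le N(T+\delta)-N(T-\delta)+O\left(\frac{\log\log T}{\delta}\right).
$$
Together with~\eqref{eq delta}, this proves~\eqref{eq compare}.

Finally, if $E_0(T)\ll\Phi(T)$, then $N(T+\delta)-N(T-\delta)\ll\delta\log T+\Phi(T+1)$. Taking $\delta=\sqrt{\log\log T/\log T}$ in~\eqref{eq compare} gives~\eqref{eq phi}. \qed

\emph{Remark.} As in~\cite{GS}, our definition of $N_k(T)$ includes the condition $\sigma>0$. Dropping it changes $N_k(T)$ by $O(1)$, so the theorems hold with either convention. Indeed, R.~Spira~\cite{Spi} showed that $\zeta^{(k)}$ has only real zeros in some half-plane $\sigma\le-A_k$, and Lemma~\ref{lem f}(ii) leaves only finitely many zeros in $-A_k\le\sigma\le0$.

\section{Other zeta functions}\label{sec other}

Let $Z(s)$ be the Selberg zeta function of a compact hyperbolic surface of genus $g\ge2$, and let $\ell$ be the length of a shortest closed geodesic. Constants may now depend on the surface. We recall the following facts from \cite[Chapter 2]{Hej}. The function $Z$ is entire of order $2$ and real on the real axis. Its non-real zeros lie on $\sigma=1/2$, and $(g-1)T^2+O(T/\log T)$ of them have $0<t\le T$. Its Euler product converges absolutely for $\sigma>1$ and gives $Z(s)=1-me^{-\ell s}+O(e^{-\ell'\sigma})$ for $\sigma\ge2$, with $m\ge1$ and $\ell'>\ell$. Its functional equation gives~\eqref{eq A} for $Z$, with $4\pi(g-1)t$ in place of $\log t$.

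For large $t$ in a fixed vertical strip, the Hadamard product yields
$$
\frac{Z'}{Z}(s)=\sum_{\rho\ne0}\frac{s^2}{\rho^2(s-\rho)}+O(t)\ll\frac{t^3}{|\sigma-1/2|},
$$
because $|\rho/(s-\rho)|\ll t/|\sigma-1/2|$ for every zero $\rho$ of $Z$, and $\sum_{\rho\ne0}|\rho|^{-3}$ converges. Now put $f=Z^{(k)}/Z$ and take $h=1/t$ and $h=|\sigma-1/2|/t^3$ in the proof of Lemma~\ref{lem f}. Its three conclusions become
$$
e^{\ell s}f(s)\to-m(-\ell)^k,\qquad f(s)\sim\big(-4\pi(g-1)t\big)^k,\qquad f(s)\ll t^{3k}|\sigma-1/2|^{-k},
$$
the second now for $-A\le\sigma\le-1$. The argument of Section~\ref{sec proof}, with $M=T^{3k+1}$ and $\delta=1/\log T$, then shows unconditionally that $Z^{(k)}$ has
$$
(g-1)T^2-\frac{\ell T}{2\pi}+O\left(\frac{T}{\log T}\right)
$$
zeros with $\sigma>-1$ and $0<t\le T$. For $k=1$ this is the formula of \cite[Section 4]{GS}, which refines a theorem of W.~Luo~\cite{Luo}.

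\end{document}
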